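\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\def\H{\mathcal H}
\def\N{\mathcal N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\varepsilon}
\def\bFDR{\textnormal{bFDR}}
\def\lfdr{\textnormal{lfdr}}
\def\disc{\textnormal{disc}}
\def\pz{\bar\pi_0}

\title{Boundary and local false discovery rates under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support line (SL) procedure has boundary false discovery rate (bFDR) exactly $\pz\alpha$ when the $p$-values are independent and the nulls are uniform. We extend this theorem to dependent $p$-values. If each null $p$-value is independent of all but $D-1$ others, the worst-case bFDR of SL is exactly $D$ times larger, and no deterministic procedure that is exact under independence does better. Randomization removes the obstacle. A tempered version of SL, with inverse temperature $\beta$, is still exact under independence, and its worst-case inflation is exactly $D(1-e^{-\beta})/(1-e^{-\beta D})$. The tempered procedure also controls the frequentist local false discovery rate (lfdr) at its threshold in finite samples, and it accommodates correlated $z$-tests as well as discrete and compound $p$-values. Suitably tuned, it holds both error rates below $\pz\alpha$ and estimates the oracle threshold at the minimax rate $(D/m)^{1/3}$. Finally, for independent $p$-values with a decreasing average density, SL itself controls the frequentist lfdr up to a factor between $3/2$ and $7/3$.
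\end{abstract}

\section{Introduction}\label{sec-intro}

Suppose that we have ranked $m$ hypotheses by their $p$-values and rejected the first $R$. How likely is it that the last of these discoveries is false? \citet{xiang2025} call this probability the \emph{boundary false discovery rate} (bFDR), and propose it as the error criterion to accompany their frequentist local false discovery rate (lfdr). Their main finite-sample result, Theorem~5.1, concerns the support line (SL) procedure of \citet{soloff2024}, run at level $\alpha$. If the $p$-values are independent, the nulls are uniform, and $\pz$ is the proportion of true nulls, then
\begin{equation}\label{eq:source}
\bFDR=\pz\alpha .
\end{equation}

The examples that motivate the frequentist lfdr, however, have dependent test statistics, and \eqref{eq:source} is fragile. Take $m-9$ independent uniform nulls, and let nine non-null $p$-values each equal $0.9$ times the smallest null $p$-value. The last SL rejection is then null whenever the smallest null $p$-value is below $10\alpha/m$. At $\alpha=0.2$, this has probability tending to $1-e^{-2}\approx0.86$.

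Subsequent work has improved the power of SL under independence \citep{mostow2026a,mostow2026b} and has treated particular kinds of dependence. \citet{gao2026} correct SL for conformal $p$-values, and \citet{soloff2026} gives a randomized procedure for knockoff statistics. \citet{zhu2026} bound the bFDR for independent compound $p$-values and for pooled permutation $p$-values, and give an asymptotic lfdr guarantee under weak dependence. \citet{zhang2026} allow arbitrary dependence by certifying the boundary through closed testing, which holds that rejection to a familywise standard of evidence. \citet{mostow2026b} treat two positively dependent $p$-values, and note that a sharp picture of SL beyond independence is still missing.

In this work we give such a picture under local dependence, together with a remedy. SL chooses $R$ to maximize $k-mp_{(k)}/\alpha$. The \emph{tempered} SL procedure draws $R$ at random, with probabilities proportional to $\exp\{\beta(k-mp_{(k)}/\alpha)\}$. Our main result, Theorem~\ref{thm:main}, shows that if each null $p$-value is uniform and independent of all but $D-1$ others, then
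\begin{equation}\label{eq:main}
e^{-\beta(D-1)}\,\kappa\,\pz\alpha\;\le\;\bFDR\;\le\;\kappa\,\pz\alpha,
\qquad \kappa=\kappa(\beta,D)\coloneqq\frac{D(1-e^{-\beta})}{1-e^{-\beta D}},
\end{equation}
and that both constants are sharp. The case $\beta=\infty$, $D=1$ is \eqref{eq:source}. For SL we have $\kappa=D$, whereas $\kappa\to1$ as $\beta D\to0$. In the example above, $\beta=0.02$ brings the bFDR below $0.22$. The analyst need not know which $p$-values depend on which.

Section~\ref{sec-procedure} defines the procedure. Section~\ref{sec-bfdr} proves \eqref{eq:main}, shows that an exact procedure must randomize to beat the factor $D$, and gives a bound that holds under arbitrary dependence.

Section~\ref{sec-lfdr} turns to the frequentist lfdr. \citet[Theorem~5.2]{xiang2025} show that its value at the SL threshold approaches $\pz\alpha$ under independence, monotonicity and smoothness. We bound its expectation at the tempered threshold for every $m$, with a sharp constant, under dependence and with no shape constraint. We also give a finite-sample bound for SL itself.

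Section~\ref{sec-rate} shows that these guarantees are compatible with estimating the oracle threshold at the optimal rate, and Section~\ref{sec-discussion} concludes. Proofs omitted from the main text are in Appendix~\ref{sec-proofs}.

\section{Tempering the support line}\label{sec-procedure}

\subsection{Review of the SL procedure}

We observe $p=(p_1,\dots,p_m)\in[0,1]^m$. The set $\H_0$ of true nulls is fixed, with $m_0=|\H_0|\ge1$ and $\pz=m_0/m$. Order the $p$-values as $p_{(1)}\le\dots\le p_{(m)}$, breaking ties by any rule, and put $p_{(0)}=0$. If a procedure rejects the first $R$ hypotheses, let $\hat\tau=p_{(R)}$ be its threshold and $I$ the index of its last rejection, with $I=0$ when $R=0$. Then
\[
\bFDR\coloneqq\P(I\in\H_0),
\]
where the probability includes any randomization. The SL procedure at level $\alpha\in(0,1)$ takes $R$ to be the largest maximizer of $k-mp_{(k)}/\alpha$ over $k=0,\dots,m$.

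\subsection{The tempered procedure}

For $\beta\in(0,\infty)$, the procedure $\textnormal{SL}_\beta(\alpha)$ draws $R=k$ with probability proportional to $w_k$, where
\begin{equation}\label{eq:weights}
w_k\coloneqq e^{\beta(k-mp_{(k)}/\alpha)}\quad(1\le k\le m),
\qquad
w_0\coloneqq\frac{1-e^{\beta(m-m/\alpha)}}{1-e^{-\beta}}.
\end{equation}
Replacing a maximizer by an exponentially weighted draw is a familiar way to gain stability, as in the exponential mechanism of \citet{mcsherry2007}. What is special here is that, with this choice of $w_0$, the normalizing sum is exactly an integral. Write $N(S)=\#\{i:p_i\in S\}$, and define
\[
X(t)\coloneqq N([0,t])-\frac{mt}{\alpha},\qquad
Z\coloneqq\int_0^1e^{\beta X(t)}dt,\qquad
g(t)\coloneqq\frac{e^{\beta X(t)}}{Z},\qquad
c_\beta\coloneqq\frac{1-e^{-\beta}}{\beta}\le1.
\]
Thus $g$ is a random probability density on $[0,1]$. Let $q_i$ be the probability that $I=i$ given the ordered data.

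\begin{lemma}\label{lem:identity}
We have $\sum_{k=0}^mw_k=mZ/(\alpha c_\beta)$. Hence, if $p_i$ has rank $k$,
\begin{equation}\label{eq:q}
q_i=\frac{\alpha c_\beta}{m}\cdot\frac{w_k}{Z}\le\frac{\alpha c_\beta}{m}\,g(p_i),
\end{equation}
with equality if $p_i$ is not tied with another $p$-value.
\end{lemma}

\begin{proof}
The function $e^{\beta X}$ starts from $1$ just to the left of $0$ and ends at $e^{\beta(m-m/\alpha)}$. The $k$th order statistic contributes a jump $(1-e^{-\beta})w_k$, and between jumps the derivative is $-(\beta m/\alpha)e^{\beta X}$. Therefore
\[
e^{\beta(m-m/\alpha)}-1=(1-e^{-\beta})\sum_{k=1}^mw_k-\frac{\beta m}{\alpha}Z,
\]
which is the identity. The inequality follows from $k\le N([0,p_{(k)}])$.
\end{proof}

We write $\textnormal{SL}_\infty(\alpha)$ for the original procedure. To justify this, fix the data. As $\beta\to\infty$, the law of $R$ under $\textnormal{SL}_\beta(\alpha')$ becomes uniform on the maximizers of $k-mp_{(k)}/\alpha'$. For $\alpha'$ slightly above $\alpha$, the only such maximizer is the largest maximizer at level $\alpha$. By bounded convergence, under any distribution of $p$,
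\begin{equation}\label{eq:limit}
\bFDR\big(\textnormal{SL}_\infty(\alpha)\big)=\lim_{\alpha'\downarrow\alpha}\,\lim_{\beta\to\infty}\bFDR\big(\textnormal{SL}_\beta(\alpha')\big).
\end{equation}

\section{Controlling the boundary FDR}\label{sec-bfdr}

\subsection{Local dependence}

A \emph{neighborhood} of $p_i$ is a set of indices $\N_i\ni i$ such that $p_i$ is independent of the vector $(p_j)_{j\notin\N_i}$. Nothing is assumed about the dependence inside $\N_i$. We call $p$ \emph{locally dependent of order $D$} if every $p_i$ has a neighborhood of size at most $D$. This covers block dependence and moving averages. It is a standard condition in probability \citep{chen2004}, and \citet{nguyen2025} use it for FDR control. Our main theorem needs it only for the nulls.

\begin{thm}\label{thm:main}
Let $\beta\in(0,\infty]$ and $D\in\{1,\dots,m\}$. Suppose that each null $p$-value is $\textnormal{Uniform}(0,1)$ and has a neighborhood of size at most $D$. Then $\textnormal{SL}_\beta(\alpha)$ satisfies \eqref{eq:main}, with the constants read as limits when $\beta=\infty$. In particular, $\bFDR=\pz\alpha$ for every $\beta$ when $D=1$, and the original SL procedure has $\bFDR\le D\pz\alpha$. Neither constant in \eqref{eq:main} can be improved for any $\alpha,\beta,D$ and $m$.
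\end{thm}

The proof is a smoothed form of the calculus argument in Lemma~2 of \citet{soloff2024}.

\begin{proof}
By \eqref{eq:limit}, it suffices to prove \eqref{eq:main} for finite $\beta$. Fix $i\in\H_0$, enlarge $\N_i$ to have exactly $D$ elements, and condition on the $p$-values outside it. Define
\[
y(s)\coloneqq\exp\Big\{\beta\Big(\#\{l\notin\N_i:p_l\le s\}-\frac{ms}{\alpha}\Big)\Big\},\qquad
A(t)\coloneqq\int_0^ty,\qquad B(t)\coloneqq\int_t^1y .
\]
The variable $t=p_i$ is still uniform, so it almost surely differs from all the outside $p$-values. Suppose it comes $j$th among the members of $\N_i$. Its weight is then $w=e^{\beta j}y(t)$. The number of members of $\N_i$ with $p$-values in $[0,s]$ lies between $0$ and $j-1$ for $s<t$, and between $j$ and $D$ for $s\ge t$. Hence
\[
A(t)+e^{\beta j}B(t)\le Z\le e^{\beta(j-1)}A(t)+e^{\beta D}B(t).
\]
Since $1\le j\le D$, it follows that
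\begin{equation}\label{eq:sandwich}
e^{-\beta(D-1)}U(t)\le\frac wZ\le U(t),\qquad U(t)\coloneqq\frac{y(t)}{e^{-\beta D}A(t)+B(t)},
\end{equation}
wherever the other members of $\N_i$ lie. The denominator of $U$ has derivative $-(1-e^{-\beta D})y(t)$, and it shrinks by the factor $e^{-\beta D}$ between $t=0$ and $t=1$. Therefore
\[
\int_0^1U(t)\,dt=\frac{\beta D}{1-e^{-\beta D}}=\frac{\kappa}{c_\beta}.
\]
By \eqref{eq:q}, $e^{-\beta(D-1)}\kappa\alpha/m\le\P(I=i)\le\kappa\alpha/m$. Summing over $i\in\H_0$ gives \eqref{eq:main}.

For sharpness we may assume $D\ge2$. Let $p_1$ be the only null, let $p_2=\dots=p_D=(1-\eta)p_1$, and set the remaining $p$-values to $1$. Then $j=D$ and $Z\to A(t)+e^{\beta D}B(t)$ as $\eta\downarrow0$, so $w/Z\to U(t)$. With $p_2=\dots=p_D=p_1+\eta(1-p_1)$ instead, $j=1$ and $w/Z\to e^{-\beta(D-1)}U(t)$. Dominated convergence settles the case of finite $\beta$. For $\beta=\infty$ and small $\eta$, the first configuration has $I=1$ exactly when $p_1\le D\alpha/m$, and the second never has $I=1$.
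\end{proof}

The proof treats each null separately, and $\kappa(\beta,D)\le1+(1-e^{-\beta})(D-1)$. So we also have $\bFDR\le\{1+(1-e^{-\beta})(\bar D-1)\}\pz\alpha$, where $\bar D$ is the \emph{average} neighborhood size among the nulls.

\subsection{Comparison with deterministic procedures}

One might hope to avoid the factor $D$ by a cleverer deterministic rule. This is impossible for any rule that shares the property \eqref{eq:source}.

\begin{thm}\label{thm:deterministic}
Consider a procedure whose last rejection $I$ is a Borel function of $p$. Suppose that $\bFDR=\pz\alpha$ whenever the $p$-values are independent and the nulls are uniform. Then for each $D\le m$ there is a distribution, locally dependent of order $D$ and with uniform nulls, under which $\bFDR\ge D\pz\alpha$.
\end{thm}

Thus SL is as robust to local dependence as a deterministic exact procedure can be. For $D\ge2$, every tempered procedure is strictly more robust.

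\subsection{Arbitrary dependence}

Tempering helps even when there is no independence at all. For a probability measure $\nu$ on $[0,1]$, let $\disc(\nu)$ be the supremum of $\big|\nu(S)-|S|\big|$ over intervals $S\subseteq[0,1]$. Let $\hat\nu_0$ be the empirical distribution of the null $p$-values.

\begin{thm}\label{thm:arbitrary}
For $\beta<\infty$ and every realization of the data, $\textnormal{SL}_\beta(\alpha)$ satisfies
\[
\P(I\in\H_0\mid p)\le\pz\{\alpha+\beta m\,\disc(\hat\nu_0)\}.
\]
If the nulls are uniform, then under any dependence $\bFDR\le\pz\{\alpha+\beta m(2\bar\rho)^{1/3}\}$, where
\[
\bar\rho\coloneqq\sup_{0<t<1}\frac1{m_0^2}\sum_{i,j\in\H_0}\textnormal{Corr}\big(1\{p_i\le t\},1\{p_j\le t\}\big).
\]
\end{thm}

Here the non-null $p$-values may be arbitrary functions of the nulls. Whenever the average null correlation $\bar\rho$ tends to zero, we can let $\beta m\to\infty$ slowly enough that $\bFDR\le\pz\alpha+o(1)$.

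Any such choice still finds the population threshold. Suppose the empirical cdf converges in probability to a continuous cdf $F$, and that $F(t)-t/\alpha$ has a unique maximizer $\tau^*>0$, with maximum $M$. Fix a neighborhood of $\tau^*$. For small $\eta>0$, with probability tending to one, a positive fraction of the $p$-values have weight at least $e^{\beta m(M-\eta)}$, while those outside the neighborhood have weight at most $e^{\beta m(M-2\eta)}$. Since also $w_0\le1+1/\beta=o(m)$, we get $\hat\tau\to\tau^*$ in probability.

\section{Controlling the lfdr}\label{sec-lfdr}

Let $\Lambda$ be the sum of the marginal laws of all the $p$-values, and $\Lambda_0$ the sum over the nulls. The frequentist lfdr of \citet{xiang2025} is $\lfdr\coloneqq d\Lambda_0/d\Lambda$. With uniform nulls and average density $\bar f$, it equals $\pz/\bar f$. We study
\[
\mathcal L\coloneqq\E\big[\lfdr(\hat\tau)1\{R>0\}\big].
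\]
When the lfdr is non-decreasing, $\mathcal L$ is the expected largest lfdr among the rejections, a frequentist version of the max-lfdr of \citet{soloff2024}. In the Bayesian two-groups model the analogous quantity equals the bFDR. With fixed hypotheses the two differ, because the identity of the last rejection carries information about the other $p$-values.

\subsection{A finite-sample bound}

Tempering works because moving a few $p$-values barely changes $g$. The following condition isolates what is needed. Call $p$ \emph{$(D,\delta)$-stable} if for each $i$ there is a vector $p'$, with the same law as $p$ and independent of $p_i$, whose counts $N'$ satisfy
\begin{equation}\label{eq:stable}
\P\big(|N(S)-N'(S)|\le D\text{ for all intervals }S\big)\ge1-\delta/m .
\end{equation}

\begin{proposition}\label{prop:stable}
\textnormal{(a)} If $p$ is locally dependent of order $D$, then it is $(D,0)$-stable.

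\textnormal{(b)} Let $z\sim N(\mu,\Sigma)$, where $\Sigma$ has unit diagonal and $\max_i\sum_j|\Sigma_{ij}|\le K$. For any $\delta\in(0,1)$, the vector of one-sided $p$-values and the vector of two-sided $p$-values are each $(D,\delta)$-stable with $D=8K\{\log(2m^2/\delta)+2\}$.
\end{proposition}

Part (b) allows correlations of either sign and requires none of them to vanish.

\begin{thm}\label{thm:lfdr}
Let $p$ be $(D,\delta)$-stable, let $\beta<\infty$, and put $\tilde\kappa\coloneqq c_\beta e^{\beta D}$. The procedure $\textnormal{SL}_\beta(\alpha)$ has the following properties.

\textnormal{(a)} If the nulls are uniform, then $\max\{\bFDR,\mathcal L\}\le\tilde\kappa\,\pz\alpha+\delta$.

\textnormal{(b)} If $\delta=0$ and the $p$-values are almost surely distinct, then on $\{R>0\}$,
\[
e^{-2\beta D}\,\lfdr(\hat\tau)\le\P(I\in\H_0\mid\hat\tau,R>0)\le e^{2\beta D}\,\lfdr(\hat\tau)\quad\text{almost surely.}
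\]

\textnormal{(c)} For integer $D$, the supremum of $\mathcal L/(\pz\alpha)$, over all $m$ and all laws that are locally dependent of order $D$ with uniform nulls, equals $\tilde\kappa$. For the original SL procedure the supremum is infinite, even under independence.
\end{thm}

Part (b) says that the lfdr keeps its meaning as a conditional probability, up to a factor near one, at a threshold selected from the data.

\begin{proof}[Proof of (a) and (b)]
Let $\bar g(t)\coloneqq\E g(t)$, which is a probability density. Fix $i$, and let $g'$ be computed from the vector $p'$ in \eqref{eq:stable}. We have $1/g(t)=\int_0^1e^{\beta(X(s)-X(t))}ds$, and $X(s)-X(t)$ depends on the data only through the count in one interval. So, on the event in \eqref{eq:stable}, $e^{-\beta D}g'\le g\le e^{\beta D}g'$. Moreover, $\E[g'(p_i)\mid p_i]=\bar g(p_i)$. By \eqref{eq:q}, for any measurable $h:[0,1]\to[0,1]$,
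\begin{equation}\label{eq:domination}
\E[q_ih(p_i)]\le\frac{\tilde\kappa\alpha}{m}\,\E[\bar g(p_i)h(p_i)]+\frac\delta m .
\end{equation}
Sum this over the nulls with $h=1$, and over all $i$ with $h=\lfdr$. Since $\lfdr\,d\Lambda=d\Lambda_0$, we obtain
\begin{equation}\label{eq:master}
\max\{\bFDR,\mathcal L\}\le\frac{\tilde\kappa\alpha}{m}\int\bar g\,d\Lambda_0+\delta .
\end{equation}
With uniform nulls the integral is $m_0$, which proves (a).

Under the hypotheses of (b), \eqref{eq:q} is an equality. Hence $\P(I=i\mid p_i=t)$ is within a factor $e^{\beta D}$ of $\alpha c_\beta\bar g(t)/m$, which does not depend on $i$. Bayes' rule gives (b).
\end{proof}

If the lfdr is non-decreasing, it can also be controlled without randomizing. Fix $\gamma\in(0,1)$ and make $R^\circ=\max\{k:\P(R\ge k\mid p)\ge1-\gamma\}$ rejections. By monotonicity,
\[
(1-\gamma)\,\lfdr(p_{(R^\circ)})1\{R^\circ>0\}\le\E[\lfdr(\hat\tau)1\{R>0\}\mid p].
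\]
So, in the setting of (a), this deterministic rule has $\mathcal L\le(\tilde\kappa\pz\alpha+\delta)/(1-\gamma)$.

\subsection{Non-uniform null distributions}

The bound \eqref{eq:master} involves the nulls only through their average law, so they need not be uniform individually.

\begin{proposition}\label{prop:nonuniform}
If $p$ is $(D,\delta)$-stable and $\beta<\infty$, then $\textnormal{SL}_\beta(\alpha)$ satisfies
\[
\max\{\bFDR,\mathcal L\}\le\tilde\kappa\,\pz\{\alpha+\beta m\,\disc(\Lambda_0/m_0)\}+\delta .
\]
If $\Lambda_0$ has a density bounded by $m$, then $\max\{\bFDR,\mathcal L\}\le\tilde\kappa\alpha+\delta$.
\end{proposition}

For nulls that are uniform on $\{1/L,\dots,L/L\}$, the discrepancy is $1/L$, so the term added to $\alpha$ is $\beta m/L$. The bound of \citet[Theorem~A.1]{xiang2025} for SL has error $O(m^2/L)$, and their simulations suggest that SL fails when $L$ is proportional to $m$. In that regime our error vanishes as $\beta\to0$.

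The second statement covers the density-compound $p$-values of \citet{zhu2026}, who show that SL admits no universal constant-factor guarantee for them, even under independence. For independent $p$-values, tempering gives the factor $(e^\beta-1)/\beta$.

\subsection{The original SL procedure}

By Theorem~\ref{thm:lfdr}(c), SL needs some further assumption to control the frequentist lfdr. Monotonicity of the average density is enough. No smoothness is required, and the individual non-null densities are unrestricted.

\begin{thm}\label{thm:SL}
Suppose the $p$-values are independent and have densities, the nulls are uniform, and $\bar f$ is non-increasing. Then the SL procedure satisfies
\[
\E\Big[\max_{1\le k\le R}\lfdr(p_{(k)})\Big]\le\frac73\,\pz\alpha,
\]
where an empty maximum is zero. For each $m\ge2$, the constant $7/3$ cannot be replaced by any number below $3/2$.
\end{thm}

\citet{xiang2025} ask whether empirical Bayes guarantees carry over to independent observations that are not identically distributed. For the max-lfdr guarantee of \citet{soloff2024}, the answer is that it carries over up to a universal constant, but not exactly. \citet{barber2025} found a similar phenomenon for the FDR with compound $p$-values.

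\section{Estimating the oracle threshold}\label{sec-rate}

Error control is of little use if the randomized threshold lands far from where it should. The target of SL is the point $\tau^*$ at which $\lfdr(\tau^*)=\pz\alpha$. We assume, for some constants $J,r>0$, that
\begin{equation}\label{eq:smooth}
\bar f\text{ is non-increasing},\quad\bar f(\tau^*)=1/\alpha,\quad J\le|\bar f'|\le1/J\ \text{ on }[\tau^*-r,\tau^*+r]\subseteq[0,1].
\end{equation}

\begin{thm}\label{thm:rate}
Let $m\ge2$, $1\le D\le m$ and $\e\coloneqq(D/m)^{1/3}$.

\textnormal{(a)} Suppose $p$ is locally dependent of order $D$ with uniform nulls. Then $\textnormal{SL}_\beta(\alpha e^{-\e})$ with $\beta=\e/D$ satisfies
\[
\max\{\bFDR,\mathcal L\}\le\pz\alpha .
\]
If \eqref{eq:smooth} also holds, then for constants $C,c>0$ depending only on $\alpha,J,r$,
\[
\P\big(|\hat\tau-\tau^*|>u\e\big)\le Ce^{-cu^2}\qquad\text{for }0\le u\le r/\e .
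\]
Both bounds also hold in the Gaussian model of Proposition~\ref{prop:stable}(b), with the value of $D$ given there and with $\delta$ added to their right-hand sides.

\textnormal{(b)} There are $J,r,c>0$, depending only on $\alpha$, with the following property. For integer $D$ and any estimator $\hat\tau$, possibly randomized, some law that is locally dependent of order $D$, has uniform nulls and satisfies \eqref{eq:smooth} has $\P(|\hat\tau-\tau^*|\ge c\e)\ge1/4$.
\end{thm}

The tempered procedure is therefore consistent throughout the range $D=o(m)$, and no procedure is uniformly consistent outside that range. For $D=1$ it has the same $m^{-1/3}$ rate as SL.

\section{Discussion}\label{sec-discussion}

The exact guarantee for SL rests on the precise location of a maximum, which a few well-placed $p$-values can move. Tempering keeps the guarantee and removes this sensitivity. It does have costs. The analyst must supply a bound on the strength of dependence. Also, because $w_{k-1}\ge e^{-\beta}w_k$ for $k\ge2$, the threshold is blurred over roughly $1/\beta$ ranks or more, so a small $\beta$ is unsuitable when only a handful of discoveries are expected.

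Two questions are left open.
\begin{itemize}
\item \textbf{The sharp lfdr constant for SL.} The constants in Theorems~\ref{thm:main} and~\ref{thm:deterministic}, and the lfdr constant in Theorem~\ref{thm:lfdr}(a), are optimal. We have not determined the best constant in Theorem~\ref{thm:SL}. We know of no example that exceeds $3/2$.
\item \textbf{Gaussian dependence.} With $\delta=1/m$, Theorem~\ref{thm:rate} gives the rate $(K\log m/m)^{1/3}$ for correlated $z$-tests. We do not know whether the logarithm can be removed, or whether $K$ can be replaced by the largest eigenvalue of $\Sigma$.
\end{itemize}

\appendix
\section{Proofs of technical results}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
We may assume $D\ge2$. Fix $p_{D+1}=\dots=p_m=1$. For $i\le D$, let $B_i\subseteq[0,1]^D$ be the set of $(p_1,\dots,p_D)$ for which $I=i$. These sets are disjoint. Applying the hypothesis with $\H_0=\{i\}$ and constant non-null $p$-values shows that every one-dimensional section of $B_i$ in direction $i$ has length $\alpha/m$.

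Let $A_i$ be the set of $t$ for which the slice $B_i\cap\{p_i=t\}$ has positive $(D-1)$-dimensional measure, and let $a_i=|A_i|$. By Fubini's theorem, $B_i$ is contained in $\{p_i\in A_i\}$ up to a null set. Hence $a_i>0$, and $B_i$ meets the box $A_1\times\dots\times A_D$ in a set of volume $(\alpha/m)\prod_{j\ne i}a_j$. Disjointness gives
\[
\frac\alpha m\sum_{i=1}^D\frac1{a_i}\le1,
\]
so $a_i\ge D\alpha/m$ for some $i$.

Let this $i$ be the only null, with $p_i$ uniform. When $p_i=t\in A_i$, draw the other $D-1$ coordinates uniformly from the slice of $B_i$ at $t$. Otherwise set them to $1$. This law is locally dependent of order $D$, and $\bFDR\ge a_i\ge D\pz\alpha$.
\end{proof}

\begin{lemma}\label{lem:disc}
For every realization of the data and every probability measure $\nu$ on $[0,1]$,
\[
\int g\,d\nu\le1+\frac{\beta m}{\alpha}\,\disc(\nu).
\]
\end{lemma}

\begin{proof}
Put $b=\beta m/\alpha$. We can write $g(t)=1/Z+\mu^+([0,t])-\mu^-([0,t])$, where $\mu^+$ records the jumps of $g$ and $\mu^-(ds)=b\,g(s)\,ds$. The mass of $\mu^-$ is $b$, and the mass of $\mu^+$ is $b+g(1)-1/Z\le b$. Let $\Delta(s)=\nu([s,1])-(1-s)$, so that $\sup\Delta\ge\Delta(0)=0$. By Fubini's theorem,
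\[
\int g\,d\nu-1=\int\Delta\,d\mu^+-\int\Delta\,d\mu^-\le b\,(\sup\Delta-\inf\Delta)\le b\,\disc(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
By \eqref{eq:q}, $\sum_{i\in\H_0}q_i\le\pz\alpha\int g\,d\hat\nu_0$. Lemma~\ref{lem:disc} gives the first claim.

For the second, let $G(t)=\hat\nu_0([0,t])-t$, $a_+=\sup G$ and $a_-=\sup(-G)$, so that $\disc(\hat\nu_0)\le a_++a_-$. If $G(t)=a>0$, then $t+a\le1$ and $G(t+s)\ge a-s$ for $0\le s\le a$. Thus the square of the positive part of $G$ has integral at least $a_+^3/3$. Looking to the left instead, the square of the negative part has integral at least $a_-^3/3$. It follows that
\[
\disc(\hat\nu_0)^3\le4(a_+^3+a_-^3)\le12\int_0^1G(t)^2dt.
\]
Since $\E G(t)^2\le\bar\rho\,t(1-t)$, the right side has mean at most $2\bar\rho$. Jensen's inequality finishes the proof.
\end{proof}

We use the following inequality of \citet[Theorem~1]{chen2015}. If $z$ is a Gaussian vector with unit variances whose covariance matrix has largest eigenvalue at most $K$, then for nonnegative measurable $h_1,\dots,h_m$,
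\begin{equation}\label{eq:CDP}
\E\prod_jh_j(z_j)\le\prod_j\big(\E h_j(z_j)^K\big)^{1/K}.
\end{equation}
The largest eigenvalue is at most the largest absolute row sum, so \eqref{eq:CDP} applies in Proposition~\ref{prop:stable}(b).

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
(a) Keep the $p$-values outside $\N_i$. Using fresh randomness, redraw those inside $\N_i$ from their conditional law given the outside ones. The result has the law of $p$, is independent of $p_i$, and differs from $p$ in at most $D$ coordinates.

(b) Let $\zeta$ be an independent standard normal variable. Put $\xi=\zeta-(z_i-\mu_i)$ and $z_j'=z_j+\Sigma_{ij}\xi$. The residuals $z_j-\Sigma_{ij}(z_i-\mu_i)$ are jointly independent of $z_i$, so $z'$ has the law of $z$ and is independent of $z_i$. Let $\ell=\log(2m^2/\delta)$ and $a=2\sqrt\ell$. Since $\xi\sim N(0,2)$, we have $\P(|\xi|>a)\le e^{-\ell}$.

Partition the real line into $m$ intervals, each containing one of the $z_j$ in expectation. For any one of these cells, let $M$ count the indices $j$ for which $z_j$ is within $a|\Sigma_{ij}|$ of the cell. The normal density is below $0.4$, so $\E M\le1+0.8aK$. By \eqref{eq:CDP} and $K\ge1$,
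\[
\E e^{M/K}\le\exp\{(e-1)\E M/K\}\le\exp\{1.72+2.76\sqrt\ell\}\le e^{\ell+4}.
\]
Therefore $\P(M>K(2\ell+4))\le e^{-\ell}$. Outside an event of probability at most $(m+1)e^{-\ell}\le\delta/m$, we have $|\xi|\le a$ and $M\le K(2\ell+4)$ for all cells. In that case each real number lies between $z_j$ and $z_j'$ for at most $K(2\ell+4)$ indices $j$.

The set of $z$-values whose $p$-value falls in an interval $S$ has at most four boundary points. If exactly one of $p_j,p_j'$ is in $S$, then one of these points lies between $z_j$ and $z_j'$. Hence $|N(S)-N'(S)|\le8K(\ell+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lfdr}(c)]
The upper bound follows from (a) and Proposition~\ref{prop:stable}(a). For the lower bound, work on the scale $x=mp/\alpha$. Take one uniform null and $n$ blocks of $D$ non-nulls, with the null and the blocks mutually independent. Set all remaining $p$-values to $1$. With probability $1-\eta$, all of block $j$ sits at $x=jD$. With probability $\eta$, one member \emph{strays} to a uniform point of $((j-1)D,jD)$ and the other $D-1$ sit at $(j-1)D$.

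On these open intervals, $\lfdr/(\pz\alpha)=1/(\alpha/m+\eta/D)$. Hence
\[
\frac{\mathcal L}{\pz\alpha}\ge\frac{\eta}{\alpha/m+\eta/D}\sum_{j=1}^n\P\big(I\text{ is the stray of block }j\mid\text{block }j\text{ has a stray}\big).
\]
Let $m\to\infty$. The prefactor tends to $D$, the null lies beyond $nD$ with probability tending to one, and the total weight of the null and of the $p$-values equal to $1$ vanishes in probability. Next let $\eta\to0$, so that no other block has a stray.

A stray at $(j-1)D+u$ has rank $jD$ and weight $e^{\beta(D-u)}$, whose average over $u\in(0,D)$ is $(e^{\beta D}-1)/(\beta D)$. Each other block has total weight $s=(1-e^{-\beta D})/(1-e^{-\beta})$, so $\sum_kw_k=ns+O(1)$ as $n\to\infty$, uniformly in $j$ and $u$. The lower bound therefore tends to $(e^{\beta D}-1)/(\beta s)=\tilde\kappa$.

For SL, take $D=1$. After the first two limits, the stray is the only point with a positive objective, so it is the last rejection. The lower bound becomes $n$, which is arbitrary.
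\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonuniform}]
The derivation of \eqref{eq:master} did not use uniformity. For the first claim, apply Lemma~\ref{lem:disc} with $\nu=\Lambda_0/m_0$ and take expectations. For the second, note that $\int\bar g\,d\Lambda_0\le m$.
\end{proof}

The proof of Theorem~\ref{thm:SL} uses a comparison with the Poisson distribution, in the spirit of \citet{hoeffding1956} and \citet{shao2000}.

\begin{lemma}\label{lem:poisson}
Let $x_1,\dots,x_m$ be independent, let $S$ be a Borel set, and let $n=\#\{i:x_i\in S\}$. Let $W$ be a bounded integer-valued function of $(x_1,\dots,x_m)$ which, for each $i$ and with the other coordinates fixed, takes its maximum value at every $x_i\in S$. Let $n^*$ be an independent Poisson variable with mean at least $\E n$. Then, for every convex non-increasing $\Psi:\mathbb Z\to[0,\infty)$,
\[
\E\Psi(W-n)\le\E\Psi(W-n^*).
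\]
\end{lemma}

\begin{proof}
We replace the indicators $b_i=1\{x_i\in S\}$, one at a time, by independent Poisson variables $b_i^*$ with the same means. At step $i$, condition on everything except $x_i$ and $b_i^*$, and let $a$ be the sum of the other $m-1$ terms. By convexity, $h(w)=\Psi(w-a-1)-\Psi(w-a)$ is non-increasing, and
\[
\Psi(W-a-b)\ge\Psi(W-a)+b\,h(W)\qquad(b=0,1,2,\dots),
\]
with equality for $b\in\{0,1\}$. Since $h(W)$ is at its minimum when $b_i=1$,
\[
\E[b_ih(W)]\le\E b_i\,\E h(W)=\E[b_i^*h(W)].
\]
So the replacement does not decrease the expectation. After all $m$ replacements, the sum is Poisson with mean $\E n$. Raising this mean does not decrease the expectation either, because $\Psi$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Let $x_i=mp_i/\alpha$ have density $\phi_i$ on $(0,\infty)$, and in this proof let $N$ count the $x_i$. The intensity $\lambda=\sum_i\phi_i$ is non-increasing, and $\lfdr(p_i)=\pz\alpha/\lambda(x_i)$. Define
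\[
v(x)\coloneqq\sum_i\frac{\phi_i(x)}{\lambda(x)}\,\P(I=i\mid x_i=x)
\]
where $\lambda(x)>0$, and $v(x)=0$ elsewhere. The expectation in the theorem is $\pz\alpha\int v$. We bound two weighted integrals of $v$ and then combine them. The first is
\begin{equation}\label{eq:budget1}
\int\lambda v=\P(R>0)\le1 .
\end{equation}

\emph{Step 1: a necessary condition for being the last rejection.} If $I=i$ and $x_i=x$, then $x$ maximizes $N([0,s])-s$, so $N((s,x])\ge x-s$ for $0\le s<x$. Letting $s\uparrow x-j$ shows that at least $j$ of the other points lie in $[x-j,x]$, for every integer $1\le j<x$. By independence,
\[
v(x)\le G(x)\coloneqq\P\big(N((x-j,x])\ge j\text{ for all integers }1\le j<x\big).
\]

\emph{Step 2: a second weighted integral.} For $\mu\in(0,1)$, let $\theta>0$ solve $\mu=\theta/(e^\theta-1)$. Put $\omega(\mu)=e^{-\theta}$, which increases with $\mu$, and $\gamma(\mu)=(1-\mu)(1-\omega(\mu))$. We claim that
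\begin{equation}\label{eq:budget2}
\int_{\{0<\lambda<1\}}\gamma(\lambda(x))\,G(x)\,dx\le1 .
\end{equation}
Let $x^*=\inf\{x>0:\lambda(x)<1\}$, fix $u\in(0,1]$, and set $y_k=x^*+u+k$ for $k\ge0$. Define
\[
W_k\coloneqq\max_{0\le j\le k}\big\{j-N((y_k-j,y_k])\big\}.
\]
Then $W_0=0$ and $G(y_k)\le\P(W_k=0)$. Also $W_{k+1}=(W_k+1-n)_+$, where $n=N((y_k,y_{k+1}])$.

Suppose $\mu=\lambda(y_k)>0$, and write $\omega=\omega_k=\omega(\mu)$. Let $\Psi(d)=\omega^d$ for $d\ge0$ and $\Psi(d)=1-(1-\omega)d$ for $d\le1$. This function is convex and decreasing on $\mathbb Z$, with $\omega^{d_+}\le\Psi(d)\le\omega^d$. We have $\E n\le\mu$, and $W_k$ is largest as a function of $x_i$ when $x_i>y_k$. So Lemma~\ref{lem:poisson} gives
\[
\E\,\omega^{W_{k+1}}\le\E\Psi(W_k+1-n)\le\E\Psi(W_k+1-n^*),\qquad n^*\sim\textnormal{Poisson}(\mu).
\]
For $d\ge1$ we have $\E\Psi(d+1-n^*)\le\omega^{d+1}e^{\mu(e^\theta-1)}=\omega^d$. For $d=0$ we have $\E\Psi(1-n^*)=1-\gamma(\mu)$. Therefore
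\[
\E\,\omega_k^{W_{k+1}}\le\E\,\omega_k^{W_k}-\gamma(\lambda(y_k))\,\P(W_k=0).
\]
Since $\omega_k$ is non-increasing in $k$, these inequalities telescope to $\sum_k\gamma(\lambda(y_k))G(y_k)\le1$, where the sum is over $k$ with $\lambda(y_k)>0$. Integrating over $u$ proves \eqref{eq:budget2}.

\emph{Step 3: combining the bounds.} A direct calculation gives $1-\gamma(\mu)=\mu(1+h(\theta))$, where $h(\theta)=\{1-(1+\theta)e^{-\theta}\}/\theta$. The function $h$ vanishes at $0$ and $\infty$. At a critical point we have $e^\theta=1+\theta+\theta^2$, and there $h(\theta)=\theta/(1+\theta+\theta^2)\le1/3$. Hence
\[
1\le\tfrac43\mu+\gamma(\mu)1\{\mu<1\}\qquad\text{for all }\mu>0.
\]
Set $\mu=\lambda(x)$, multiply by $v(x)$ and integrate. By \eqref{eq:budget1}, \eqref{eq:budget2} and $v\le G$, we get $\int v\le7/3$.

\emph{Step 4: the lower bound.} Let $x_1\sim\textnormal{Uniform}(0,1)$ be the only non-null, so that $\lambda=1+\pz\alpha$ on $(0,1)$ and $\lambda=\pz\alpha$ on $(1,m/\alpha)$. With probability $(1-\alpha)^{m-1}$, all null $p$-values exceed $\alpha$, and then $I=1$. With probability $\frac12\pz\alpha(1-\alpha)^{m-2}$, one null has $x_i\in(1,1+x_1)$ and the other null $p$-values exceed $\alpha$, and then $I=i$. Thus
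\[
\int v\ge\frac{(1-\alpha)^{m-1}}{1+\pz\alpha}+\frac{(1-\alpha)^{m-2}}{2}\longrightarrow\frac32\qquad\text{as }\alpha\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Set $\delta=0$ in the locally dependent case. Since $\tilde\kappa\le e^{\beta D}=e^\e$, the first claim follows from Proposition~\ref{prop:stable} and Theorem~\ref{thm:lfdr}(a). In the rest of the proof, $X$ and $g$ are defined at level $\alpha e^{-\e}$, and $C,c$ may change from line to line.

For every interval $S$ and real $\theta$, we have a bound of the type in \citet{janson2004}:
\begin{equation}\label{eq:mgf}
\log\E e^{\theta N(S)}\le\Lambda(S)\,\frac{e^{\theta D}-1}{D}.
\end{equation}
In the Gaussian case this follows from \eqref{eq:CDP} with exponent $D\ge K$. In the locally dependent case, let $M(\theta)=\E e^{\theta N(S)}$, so that $M'(\theta)=\sum_i\E[1\{p_i\in S\}e^{\theta N(S)}]$. Replacing $N$ by $N'$ in the $i$th term shows that $M'(\theta)/M(\theta)$ is at most $e^{\theta D}\Lambda(S)$ for $\theta\ge0$, and at least this for $\theta\le0$. Integrating gives \eqref{eq:mgf}.

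Let $\ell=r/\e$ and $v_0=12e/(J\alpha)$. If $\ell<v_0$, the tail bound holds by choosing $C$ large. So assume $\ell\ge v_0$, which implies $\e\le r$. The function $Q(t)=\int_{\tau^*}^t(1/\alpha-\bar f)$ is nonnegative and convex. Fix $t\in[0,1]$ and $s\in[\tau^*,\tau^*+\e]$, and write $v=|t-\tau^*|/\e$. By \eqref{eq:smooth},
\[
Q(s)\le\frac{\e^2}{2J},\qquad Q(t)\ge\frac{J\e^2}{2}\,v\min(v,\ell).
\]
Apply \eqref{eq:mgf} with $\theta=\pm\beta$, using $\beta m=\e^{-2}$, $e^\e-1\le\e e^\e$ and $1-e^{-\e}\ge\e e^{-\e}$. This gives
\[
\e^2\log\E e^{\beta(X(t)-X(s))}\le
\begin{cases}
e^{\e}\{Q(s)-Q(t)\},&t\ge s,\\
e^{-\e}\{Q(s)-Q(t)\}+(e^\e-e^{-\e})(s-t)/\alpha,&t<s.
\end{cases}
\]
Since $\e\le1$, in both cases
\[
\log\E e^{\beta(X(t)-X(s))}\le\frac{e}{2J}-\frac{J}{2e}\,v\min(v,\ell)+\frac{3(v+1)}{\alpha}\le C-c\min(v,\ell)^2,
\]
where the last step uses $3v/\alpha\le\frac{J}{4e}v\min(v,\ell)$ for $v\ge v_0$. By the Cauchy--Schwarz inequality, $1/Z\le\e^{-2}\int_{\tau^*}^{\tau^*+\e}e^{-\beta X(s)}ds$. Therefore
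\[
\bar g(t)\le C\e^{-1}\exp\{-c\min(v,\ell)^2\}.
\]

Summing \eqref{eq:domination} over all $i$ gives
\[
\P(R>0,\ |\hat\tau-\tau^*|>u\e)\le\int_{|t-\tau^*|>u\e}\bar g(t)\bar f(t)\,dt+\delta .
\]
Where $|t-\tau^*|\le r$ we have $\bar f\le1/\alpha+r/J$, so this region contributes at most $Ce^{-cu^2}$. Since $\bar f$ integrates to one, the rest contributes at most $C\ell e^{-c\ell^2}$. Finally, Lemma~\ref{lem:identity} gives $\P(R=0\mid p)\le1/(\beta mZ)\le\e^2g(0)$, and $\tau^*\ge r$, so $\P(R=0)\le Ce^{-c\ell^2}$. For $u\le\ell$, these three contributions sum to at most $Ce^{-cu^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
We use Le Cam's two-point method. Let $k=4/\alpha$ and
\[
f(t)=\frac34+\frac{ke^{-kt}}{4(1-e^{-k})}.
\]
This density has $f'<0$ on $[0,1]$ and crosses $1/\alpha$ at some $\tau\in(0,1)$. Choose $r$ with $[\tau-2r,\tau+2r]\subseteq[0,1]$, and a smooth function $\psi$ supported in $[-r,r]$ with $\int\psi=0$ and $\psi(0)=1$. Put $\tilde f(t)=f(t)+a\e\,\psi((t-\tau)/\e)$.

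For small enough $a,J>0$, depending only on $\alpha$, both densities exceed $1/2$ and have derivatives in $[-1/J,-J]$. The density $\tilde f$ crosses $1/\alpha$ at a point $\tilde\tau\in[\tau+Ja\e,\tau+r]$. So both satisfy \eqref{eq:smooth}.

Take $m_0=\lfloor m/2\rfloor$ independent uniform nulls. Split the non-nulls into at most $2m/D=2\e^{-3}$ blocks of size at most $D$. Within each block, let all $p$-values equal a single independent draw from $h=(f-\pz)/(1-\pz)$. Define a second law in the same way from $\tilde h=(\tilde f-\pz)/(1-\pz)$. Both laws are locally dependent of order $D$, and their average densities are $f$ and $\tilde f$.

Since $h\ge1/4$ and $|\tilde h-h|\le2|\tilde f-f|$, the Kullback--Leibler divergence between the two laws is at most
\[
2\e^{-3}\int\frac{(\tilde h-h)^2}{h}\le32a^2\int\psi^2 ,
\]
which is at most $1/2$ for small $a$. By Pinsker's inequality, their total variation distance is at most $1/2$. Hence, under one of the two laws, any estimator misses its target by at least $Ja\e/2$ with probability at least $1/4$.
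\end{proof}

\end{document}
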